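\documentclass[aps,prd,onecolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,slashed,hyperref}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathscr G}
\newcommand{\cE}{\mathscr E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\title{Effective theory of the generalized uncertainty principle
in the Standard Model and beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the transporter-defined gauge theory of the generalized
uncertainty principle (GUP) to the full Standard Model and beyond first
order in the deformation parameter $\beta=1/\Lambda_\beta^2$, at tree
level. At first order, all real Hermitian orderings and all scale-free
covariant transporters give the same dimension-six Lagrangian, which we
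derive in full. It predicts the oblique parameters
$\mathsf W=\mathsf Y=3\beta m_W^2$. A CMS Drell--Yan fit then gives
$\Lambda_\beta\gtrsim15.8$ TeV at 95\% credibility, compared with the
previous bound of $5.1$ TeV. Ordering independence fails at second
order. With at least two massive flavors, exactly five ordering
parameters are physical in QED and exactly six in a vectorlike $SU(N)$
theory. We obtain the complete second-order QED Lagrangian and an
ordering-independent sum rule between Compton and light-by-light
scattering. Forward positivity, if imposed, excludes Weyl ordering.
The magnetic moment is ordering independent to all orders, and we give
it in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A minimum length can be modeled by a generalized uncertainty principle
(GUP)~\cite{Maggiore,Kempf}. In Lorentz-covariant field theory, this
idea is commonly implemented by replacing $p_\mu$ with
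$p_\mu(1+\beta p^2+\cdots)$. Gauging the replacement requires an
ordering of the covariant derivatives, an instance of the general
ambiguity of minimal coupling~\cite{JMT}. Here we ask what the
deformation predicts in the Standard Model (SM), and how far its
predictions remain independent of the ordering.

Gauge and electroweak models of this kind were proposed in
Refs.~\cite{Kober,Bosso}. The closest work to ours is that of Gisbert,
Ilisie, and Valero~\cite{GIV}, whose gauge action we adopt. They defined
it with a straight parallel transporter and showed that, in a vectorlike
theory, all real Hermitian orderings are equivalent at order $\beta$.
Their strongest bound, $\Lambda_\beta\gtrsim5.1$ TeV, comes from the muon
magnetic moment. They left the electroweak theory open. They also did
not interpret their dijet scales, of up to $7.1$ TeV, as exclusions,
because the terms of order $\beta^2$ were unknown. A one-loop study of a
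related model is likewise truncated at order $\beta$~\cite{VGI}.

We first apply the construction to the SM, with chiral fermions and the
Higgs doublet, and obtain every dimension-six coefficient in terms of
$\beta$. The Lee--Wick SM~\cite{GOW,UZ} also has higher-derivative
kinetic terms, but assigns an independent scale to each field. Our
matching fixes the oblique parameters $\mathsf W$ and
$\mathsf Y$~\cite{BPRS}, to which high-mass Drell--Yan production is
especially sensitive~\cite{Farina}. This raises the bound on
$\Lambda_\beta$ by a factor of three.

We then classify the orderings at order $\beta^2$ and determine exactly
which of them have the same tree amplitudes. For QED we derive the full
reduced Lagrangian at this order. It gives the leading correction to the
Drell--Yan matching and allows positivity bounds~\cite{Adams} to select
among orderings. The magnetic moment can be computed to all orders.

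Section~\ref{sec:framework} defines the theory, and
Sec.~\ref{sec:orderings} brings the orderings to a normal form.
Sections~\ref{sec:sm} and~\ref{sec:second} contain the SM matching and
the second-order theory. Constraints follow in Sec.~\ref{sec:pheno} and
conclusions in Sec.~\ref{sec:conclusions}. The longer algebraic steps
and two cross-checks are collected in the appendices.

\section{Theoretical framework}
\label{sec:framework}

\subsection{Gauge theory setup}

We use the metric $(+,-,-,-)$,
$\sigma^{\mu\nu}=i[\gamma^\mu,\gamma^\nu]/2$, and
$D_\mu=\partial_\mu-igA^A_\mu T^A$, with a sum over gauge factors where
needed. Define
\begin{equation}
P_\mu=iD_\mu,\qquad G_{\mu\nu}=gF_{\mu\nu},\qquad
J_\mu=\nabla^\nu F_{\mu\nu},\qquad \cJ_\mu=gJ_\mu ,
\end{equation}
where $[P_\mu,C]=i\nabla_\mu C$ for a local matrix $C$. Then
\begin{equation}
[P_\mu,P_\nu]=iG_{\mu\nu},\qquad
[P^\nu,[P_\nu,P_\mu]]=\cJ_\mu,\qquad
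[P_\mu,P^2]=i\{G_{\mu\nu},P^\nu\}.
\label{eq:comm}
\end{equation}
We also use
\begin{equation}
K=\slashed P,\qquad \Sigma=\tfrac12\sigma^{\mu\nu}G_{\mu\nu},\qquad
\cN_{\mu\nu}=\tfrac12\{G_{\mu\rho},G_\nu{}^\rho\},\qquad
\cN=\cN^\mu{}_\mu ,
\end{equation}
so that $P^2=K^2-\Sigma$.

The symbol $\doteq$ means that total derivatives are dropped, and
$\simeq$ that local field redefinitions are also allowed. We substitute
the leading equations of motion only in terms of the highest retained
order in $\beta$, where this is equivalent to a field
redefinition~\cite{Criado}. All results are at tree level.

\subsection{Covariant deformation}

The free deformation is
\begin{equation}
p_\mu\longrightarrow p_\mu f(p^2),\qquad
f(z)=1+\beta z+\kappa\beta^2z^2+\cdots ,
\end{equation}
with $\beta=1/\Lambda_\beta^2$. A \emph{word} is a product of $P$'s with
one free index and all other indices contracted by the metric. An
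\emph{ordering} is a formal series $P'_\mu$, common to all fields, with
three properties:
\begin{enumerate}
\item Its term of order $\beta^n$ is a real combination of words of
length $2n+1$.
\item It is Hermitian, that is, invariant under reversal of each word.
\item It reduces to $P_\mu f(P^2)$ when the $P$'s commute.
\end{enumerate}
Real coefficients ensure that a field and its complex conjugate are
deformed by the same rule. At first order these conditions give the
three-ordering family of Ref.~\cite{GIV},
\begin{equation}
P'_\mu=P_\mu+\frac\beta2\{P^2,P_\mu\}-\frac{\beta b}{2}\cJ_\mu
+\cO(\beta^2),\qquad b\in\mathbb R.
\label{eq:first}
\end{equation}

\subsection{Local gauge action}

Matter kinetic terms are deformed by $P\to P'$. For each gauge factor,
the action of Ref.~\cite{GIV} is
\begin{equation}
\cL_{\rm g}=-\frac1{4g^2}\operatorname{Re}\Tr
\cE[\cG_{\mu\nu}\cG^{\mu\nu}],\qquad
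\cG_{\mu\nu}=-i[P'_\mu,P'_\nu],\qquad
\cE[O]=O_x\mathcal W(x,y)\big|_{y=x}.
\label{eq:Lg}
\end{equation}
Here $\mathcal W$ is the straight transporter. It is taken in the
fundamental representation for $SU(N)$ and at unit charge for $U(1)$.
The trace is normalized by $\Tr T^AT^B=\delta^{AB}$.

Since $\mathcal W$ is covariantly constant along lines through $y$,
$\cE[(n\cdot P)^k]=0$ for every constant vector $n$ and every $k\geq1$.
Hence
\begin{equation}
\cE[1]=1,\qquad \cE[P_{(\mu_1}\cdots P_{\mu_k)}]=0.
\label{eq:E}
\end{equation}
We take one result from Ref.~\cite{GIV}, its Eq.~(37) at $b=0$:
\begin{equation}
\cL_{\rm g}\doteq-\tfrac14F^A_{\mu\nu}F^{A\mu\nu}
+\beta\left(-\tfrac32J^A_\mu J^{A\mu}+g\cO_{3F}\right)+\cO(\beta^2),
\qquad
\cO_{3F}=f^{ABC}F^A_\mu{}^\nu F^B_\nu{}^\rho F^C_\rho{}^\mu .
\label{eq:Lg1}
\end{equation}

The straight path is not essential at this order. Consider any covariant
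kernel with $\mathcal W(x,x)=1$ whose coincidence limits are
Lorentz-covariant local polynomials in the gauge field, with no
dimensionful constants. We call such a kernel scale free. Its limits are
built from $G$ and its covariant derivatives, which provide no vector of
dimension one and no symmetric tensor of dimension two. Thus
Eq.~\eqref{eq:E} holds for $k=1,2$. Through order $\beta$, the operator
$\cG^2$ has at most two derivatives acting to the right, so
Eq.~\eqref{eq:Lg1} holds for every scale-free kernel. At second order we
use the straight transporter.

\section{Reduction of the orderings}
\label{sec:orderings}

\subsection{First order}

Introduce the shifted connection
\begin{equation}
\tilde A_\mu=A_\mu-\frac{\beta b}{2}J_\mu,\qquad
\tilde P_\mu=P_\mu-\frac{\beta b}{2}\cJ_\mu .
\label{eq:shift}
\end{equation}
By Eq.~\eqref{eq:comm}, the inverse relation expresses $P$ as a real,
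reversal-invariant series of nested commutators of $\tilde P$. Written
in terms of $\tilde P$, the operator $P'$ is therefore an ordering with
the same $f$ and with $b=0$. This step does not depend on the matter
content.

The old connection still appears in $\mathcal W$.
Appendix~\ref{app:transporter} shows that the action equals the one
built from $\mathcal W[\tilde A]$, plus
\begin{equation}
\cL_b\doteq-\frac{\beta^2bg}{8}f^{ABC}J^A_\lambda
\left[3F^B_{\mu\nu}(\nabla^\lambda F^{\mu\nu})^C
-2F^{B\lambda\nu}J^C_\nu\right]+\cO(\beta^3).
\label{eq:Lb}
\end{equation}
The parameter $b$ is thus unphysical at first order for any gauge group
and any matter fields. From now on we drop the tildes.

\subsection{Second order}

There are fifteen words of length five, and three of them are fixed by
reversal. This gives nine Hermitian combinations, of which free matching
fixes one. Including $b$, there are nine ordering parameters through
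order $\beta^2$.

By the Poincar\'e--Birkhoff--Witt theorem~\cite{Reutenauer}, a polynomial
in the $P$'s decomposes uniquely into symmetrized products of $k$ nested
commutators, a single $P$ counting as one factor. Reversal multiplies a
nested commutator of $n$ letters by $(-1)^{n-1}$. It therefore multiplies
a symmetrized product of total length five by $(-1)^{5-k}$, and only
$k=1,3,5$ can occur.

The $k=5$ part is fixed by $f$. The $k=1$ part is a covariant vector with
values in the Lie algebra. It is absorbed by an order-$\beta^2$ shift of
$A_\mu$, whose effect through $\mathcal W$ is of order $\beta^3$.

For $k=3$, the factors are either $\nabla G,P,P$ or $G,G,P$. Their
nonzero contractions are
\begin{equation}
\cJ_\mu P^2,\quad P_\mu\,\cJ\cdot P,\quad
P^\rho P^\sigma\nabla_\rho G_{\sigma\mu},\quad
\cN P_\mu,\quad \cN_{\mu\nu}P^\nu .
\label{eq:five}
\end{equation}
We represent them by the real Hermitian operators
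\begin{equation}
\begin{gathered}
X^1_\mu=\tfrac12\{P^2,\cJ_\mu\},\qquad
X^2_\mu=\tfrac14\{P_\mu,\{P^\nu,\cJ_\nu\}\},\qquad
X^3_\mu=[P^2,[P^2,P_\mu]],\\
X^4_\mu=\tfrac12\{\cN,P_\mu\},\qquad
X^5_\mu=\tfrac12\{\cN_{\mu\nu},P^\nu\}.
\end{gathered}
\end{equation}
By Eq.~\eqref{eq:comm}, the $k=3$ part of $X^3_\mu$ is
$4\cN_{\mu\nu}P^\nu-4P^\rho P^\sigma\nabla_\rho G_{\sigma\mu}$.
The $X^i$ therefore span Eq.~\eqref{eq:five} up to $k=1$ terms.

With $h=\sqrt f$, every ordering is thus equivalent through second order
to
\begin{equation}
P'_\mu=h(P^2)\,P_\mu\,h(P^2)+\beta^2\sum_{i=1}^5c_iX^i_\mu ,
\label{eq:normal}
\end{equation}
with $\cL_b$ added to the action. Two combinations will recur:
\begin{equation}
\xi=c_1+2c_3,\qquad \zeta=c_5+4c_3 .
\end{equation}
Expanding $h$ and writing $P^4=(P^2)^2$ gives
\begin{equation}
hP_\mu h=P_\mu+\frac\beta2\{P^2,P_\mu\}
+\beta^2\left(\frac\kappa2\{P^4,P_\mu\}-\frac18X^3_\mu\right)
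+\cO(\beta^3).
\label{eq:hPh}
\end{equation}

As an example, take Eq.~\eqref{eq:first} with no higher terms. We call
this the truncated family. Substituting Eq.~\eqref{eq:shift} in its
anticommutator produces $\beta^2(bX^1/2+bX^2)$, so
\begin{equation}
\kappa=0,\qquad (c_1,\dots,c_5)=(b/2,\ b,\ 1/8,\ 0,\ 0).
\label{eq:truncated}
\end{equation}

\section{Standard Model matching}
\label{sec:sm}

The deformed SM is
\begin{equation}
\cL=\sum_a\cL_{{\rm g},a}+\sum_\psi\bar\psi\gamma^\mu P'_\mu\psi
+(P'_\mu H)^\dagger(P'^\mu H)+\mu^2H^\dagger H-\lambda(H^\dagger H)^2
+\cL_{\rm Y},
\end{equation}
where $a$ runs over the three gauge factors and $\psi=\ell,e,q,u,d$.
The potential and the Yukawa terms contain no derivatives and are not
deformed. We write
\begin{equation}
-\cL_{\rm Y}=\bar\ell Y_eeH+\bar qY_ddH+\bar qY_uu\tilde H+\hc
\equiv H^\dagger\Upsilon+\hc
\end{equation}
The leading equations of motion are
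\begin{equation}
J_a=g_a(j_{\psi a}+j_{Ha}),\qquad
D^2H=(\mu^2-2\lambda H^\dagger H)H-\Upsilon,\qquad
K\psi=\omega_\psi\equiv-\frac{\partial\cL_{\rm Y}}{\partial\bar\psi},
\label{eq:eom}
\end{equation}
with $j^{A\mu}_\psi=\sum_\psi\bar\psi\gamma^\mu T^A\psi$ and
$j^{A\mu}_H=iH^\dagger T^AD^\mu H+\hc$

Section~\ref{sec:orderings} allows us to set $b=0$. The Higgs kinetic
operator is then $P'^2=P^2+\beta(P^4+P^\mu P^2P_\mu)+\cO(\beta^2)$.
Equation~\eqref{eq:comm} gives
\begin{equation}
2P^4-2P^\mu P^2P_\mu=[P^\mu,[P_\mu,P^2]]=\{\cJ^\mu,P_\mu\}-2\cN .
\end{equation}
The coefficient of $\beta$ in the Lagrangian is therefore
\begin{equation}
\cL_1\doteq\sum_a\left(g_a\cO_{3F,a}-\tfrac32J_a^2
-\tfrac12g_aJ_a\cdot j_{Ha}\right)
+H^\dagger\cN H+2|D^2H|^2
+\tfrac12\sum_\psi\bar\psi\{K,P^2\}\psi .
\end{equation}
Using Eq.~\eqref{eq:eom}, which also implies
$P^2\psi=K\omega_\psi-\Sigma\psi$, we obtain
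\begin{equation}
\begin{aligned}
\cL_1\simeq{}&\sum_a\left[g_a\cO_{3F,a}
-\frac{g_a^2}{2}\left(3j_{\psi a}^2+7j_{\psi a}\cdot j_{Ha}
+4j_{Ha}^2\right)\right]+H^\dagger G_{\mu\nu}G^{\mu\nu}H\\
&+2\left|(\mu^2-2\lambda H^\dagger H)H-\Upsilon\right|^2
+\frac12\sum_\psi\left(\bar\omega_\psi K\omega_\psi
-\bar\omega_\psi\Sigma\psi+\hc\right).
\end{aligned}
\label{eq:SM}
\end{equation}
Equation~\eqref{eq:SM} is our first main result. It is the complete
first-order correction to the SM, for every ordering and every
scale-free transporter.

The terms containing $\mu^2$ only redefine SM parameters. The
four-fermion terms are
\begin{equation}
\beta\cL_1\supset-\frac{3\beta}{2}\sum_ag_a^2j_{\psi a}^2
+2\beta\,\Upsilon^\dagger\Upsilon ,
\label{eq:4f}
\end{equation}
which belong to the Warsaw basis~\cite{Warsaw} up to Fierz
rearrangements. All other coefficients are derived in
Appendix~\ref{app:warsaw} and listed in Table~\ref{tab:warsaw}.

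\begin{table}[t]
\caption{Nonzero Warsaw-basis coefficients other than those in
Eq.~\eqref{eq:4f}, in units of $\beta$. Here $x=e,u,d$, and $y$ denotes
hypercharge, with $y_H=1/2$. The hypercharges $y_L,y_R$ belong to the
doublet and singlet in the dipole. Non-Hermitian operators are
accompanied by their conjugates. For the convention $D=\partial+igA$,
reverse the sign of every gauge coupling.}
\label{tab:warsaw}
\begin{ruledtabular}
\begin{tabular}{llll}
$C_G,\ C_W$ & $g_s,\ g$ &
$C^{(1)}_{H\ell}$ & $-\frac74g'^2y_\ell-\frac14Y_eY_e^\dagger$\\[2pt]
$C_H$ & $8\lambda^2-4g^2\lambda$ &
$C^{(3)}_{H\ell}$ & $-\frac78g^2-\frac14Y_eY_e^\dagger$\\[2pt]
$C_{H\Box},\ C_{HD}$ & $-\frac12(3g^2+g'^2),\ -2g'^2$ &
$C^{(1)}_{Hq}$ &
$-\frac74g'^2y_q+\frac14(Y_uY_u^\dagger-Y_dY_d^\dagger)$\\[2pt]
$C_{HW},\ C_{HB},\ C_{HWB}$ & $\frac14g^2,\ \frac14g'^2,\ \frac12gg'$ &
$C^{(3)}_{Hq}$ &
$-\frac78g^2-\frac14(Y_uY_u^\dagger+Y_dY_d^\dagger)$\\[2pt]
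$C_{xH}$ & $(4\lambda-g^2)Y_x+Y_xY_x^\dagger Y_x$ &
$C_{He}$ & $-\frac74g'^2y_e+\frac12Y_e^\dagger Y_e$\\[2pt]
$C_{xW}$ & $-\frac18gY_x$ &
$C_{Hu}$ & $-\frac74g'^2y_u-\frac12Y_u^\dagger Y_u$\\[2pt]
$C_{xB}$ & $-\frac14g'(y_L+y_R)Y_x$ &
$C_{Hd}$ & $-\frac74g'^2y_d+\frac12Y_d^\dagger Y_d$\\[2pt]
$C_{uG},\ C_{dG}$ & $-\frac12g_sY_u,\ -\frac12g_sY_d$ &
$C_{Hud}$ & $Y_u^\dagger Y_d$\\
\end{tabular}
\end{ruledtabular}
\end{table}

After electroweak symmetry breaking, the photon and gluon dipoles agree
with those of Ref.~\cite{GIV}. The operator $H^\dagger G^2H$ gives no
Higgs coupling to $\gamma\gamma$, $\gamma Z$, or two gluons, since the
unbroken generators annihilate the vacuum. The $Z$ couplings stay flavor
diagonal, because $Y_u$ cancels in $C^{(1)}_{Hq}+C^{(3)}_{Hq}$ and $Y_d$
cancels in $C^{(1)}_{Hq}-C^{(3)}_{Hq}$.

\section{Reduced theory beyond first order}
\label{sec:second}

We now consider QED with Dirac flavors $r$ of unit charge. Each has a
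Lagrangian mass $m_r>0$ and a pole mass $M_r$, related by
$M_rf(M_r^2)=m_r$. We suppress $r$ where possible and return to $SU(N)$
in Sec.~\ref{sec:count}.

\subsection{Magnetic moment}

The one-photon vertex of a word is a sum over the position of the
photon, with $P=p'$ to its left and $P=p$ to its right. Reversal
invariance makes the full vertex $\Gamma^\mu(p',p)$ symmetric in $p$ and
$p'$. It is therefore even in $q=p'-p$ at fixed $\bar p=(p+p')/2$.

At $q=0$ the vertex equals $\partial[\slashed pf(p^2)]/\partial p_\mu$.
For every ordering, and to all orders in $\beta$, it follows that
\begin{equation}
\Gamma^\mu=f(\bar p^2)\gamma^\mu
+2f'(\bar p^2)\,\bar p^\mu\,\gamma\cdot\bar p+\cO(q^2).
\end{equation}
Between on-shell spinors, $\gamma\cdot\bar p\to M$ and
$2\bar p^\mu\to2M\gamma^\mu-i\sigma^{\mu\nu}q_\nu$. The vertex becomes
$(f+2M^2f')\gamma^\mu-iMf'\sigma^{\mu\nu}q_\nu$, while the propagator
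residue is $(f+2M^2f')^{-1}$. Hence $F_1(0)=1$ and
\begin{equation}
a\equiv F_2(0)=-\frac{2M^2f'(M^2)}{f(M^2)+2M^2f'(M^2)}
=-2\beta M^2+2(3-2\kappa)\beta^2M^4+\cdots .
\label{eq:a}
\end{equation}
The first term is the result of Ref.~\cite{GIV}. In closed form, the
gyromagnetic ratio is $2(1+a)=2\,d\ln M/d\ln m$.

\subsection{Fermion sector}

In the normal form~\eqref{eq:normal}, the substitution
$\psi=h(P^2)^{-1}\chi$ gives the kinetic operator
$K-m/f(K^2-\Sigma)+\beta^2\sum_ic_i\gamma^\mu X^i_\mu$. Through second
order, its part independent of the $c_i$ is
\begin{equation}
(K-M)Z(K)-\beta m\Sigma
+(1-\kappa)\beta^2m\left(\{K^2,\Sigma\}-\Sigma^2\right).
\end{equation}
Here $Z$ is defined by $K-m/f(K^2)=(K-M)Z(K)$, so that
$Z=1+\beta M(K+M)+\cO(\beta^2)$.

Rescaling $\chi$ by $Z^{-1/2}$ removes $Z$ and adds
$\beta^2M^2\{K+M,\Sigma\}/2$. In terms of order $\beta^2$, a factor $K$
next to $\chi$ or $\bar\chi$ can be replaced by $M$. With
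$m=M+\beta M^3+\cO(\beta^2)$, the result is
\begin{equation}
K-M+\left[-\beta M+(3-2\kappa)\beta^2M^3\right]\Sigma
+(\kappa-1)\beta^2M\Sigma^2 .
\end{equation}
The bracket equals $a/2M$, in agreement with Eq.~\eqref{eq:a}.

For the remaining terms, define $\mathcal T=\gamma^\mu X^5_\mu$. The
Clifford algebra and the Bianchi identity give
\begin{equation}
\begin{gathered}
\Sigma\gamma^\nu\Sigma=\tfrac12\cN\gamma^\nu-2\cN^{\nu\mu}\gamma_\mu,
\qquad
\gamma^\nu\partial_\nu\Sigma=-i\slashed{\cJ},\qquad
(\partial_\nu\Sigma)\gamma^\nu=i\slashed{\cJ},\\
\{K,\slashed{\cJ}\}=\{P^\nu,\cJ_\nu\}
+\sigma^{\mu\nu}\partial_\mu\cJ_\nu .
\end{gathered}
\end{equation}
The first line implies
$\Sigma K\Sigma=\frac14\{\cN,K\}-2\mathcal T
+\frac12\{\Sigma,\slashed{\cJ}\}$.
In addition, $P^2=K^2-\Sigma$ gives
$\gamma^\mu X^3_\mu=[K^2,[K,\Sigma]]+[\Sigma,[\Sigma,K]]$.
Between $\bar\chi$ and $\chi$ we therefore have
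\begin{equation}
\begin{aligned}
\gamma^\mu X^1_\mu&\simeq M^2\slashed{\cJ}
-\tfrac12\{\Sigma,\slashed{\cJ}\},&
\gamma^\mu X^2_\mu&\simeq M^2\slashed{\cJ}
-\tfrac12M\sigma^{\mu\nu}\partial_\mu\cJ_\nu,\\
\gamma^\mu X^3_\mu&\simeq4\mathcal T+2M\Sigma^2-M\cN
-\{\Sigma,\slashed{\cJ}\},\quad&
\gamma^\mu X^4_\mu&\simeq M\cN .
\end{aligned}
\end{equation}
The fermion operator reduces to $K-M+(a/2M)\Sigma+\beta^2V$, with
\begin{equation}
\begin{aligned}
V={}&\zeta\,\mathcal T-\frac\xi2\{\Sigma,\slashed{\cJ}\}
+(c_1+c_2)M^2\slashed{\cJ}
-\frac{c_2}{2}M\sigma^{\mu\nu}\partial_\mu\cJ_\nu\\
&+(\kappa-1+2c_3)M\Sigma^2+(c_4-c_3)M\cN .
\end{aligned}
\label{eq:V}
\end{equation}

\subsection{Gauge sector}

The replacement $A\to-A$ complex conjugates both $\cG^2$ and
$\mathcal W$, so Eq.~\eqref{eq:Lg} is even in $A$. Through dimension
eight, it contains only quadratic terms and quartic terms without
derivatives of $F$.

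In the quadratic terms we may set $\mathcal W=1$. Integration by parts
then gives $|\cG_{\mu\nu}1|^2$, where the operator acts on the constant
function. For a Fourier mode of momentum $q$, Eq.~\eqref{eq:normal}
gives, at linear order in $A$,
\begin{equation}
P'_\mu1=g\,v(q^2)A_\mu+(\text{terms}\propto q_\mu),\qquad
v(z)=h(z)+\tfrac12\xi\beta^2z^2 .
\end{equation}
The longitudinal terms cancel in the commutator, leaving
$\cG_{\mu\nu}1=fv\,G_{\mu\nu}$. The quadratic Lagrangian is thus
$-\frac14F_{\mu\nu}\Pi(-\Box)F^{\mu\nu}$, with
\begin{equation}
\Pi(z)=f^2v^2=1+3\beta z+(3+3\kappa+\xi)\beta^2z^2+\cO(\beta^3).
\label{eq:Pi}
\end{equation}
Its first-order term reproduces the Abelian part of Eq.~\eqref{eq:Lg1}.

The quartic terms are fixed by constant fields.
Appendix~\ref{app:quartic} gives
\begin{equation}
\cL_{4\gamma}=\frac{\beta^2}{g^2}\left[
\left(\frac54+\frac\kappa2-c_4\right)\cN^2
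+(3-\zeta)\,\cN_{\mu\nu}\cN^{\mu\nu}\right].
\label{eq:L4}
\end{equation}

\subsection{Combined reduction}

Apart from $\beta^2V$ and $\cL_{4\gamma}$, the photon enters through
$-\frac12A\cdot J+A\cdot S-\frac12J\cdot wJ$, where
\begin{equation}
\begin{gathered}
w=3\beta+(3+3\kappa+\xi)\beta^2(-\Box),\qquad
j^\mu=\sum_r\bar\chi_r\gamma^\mu\chi_r,\\
S^\mu=gj^\mu+g\sum_r\frac{a_r}{2M_r}
\partial_\nu(\bar\chi_r\sigma^{\mu\nu}\chi_r).
\end{gathered}
\end{equation}
Shift $A$ by $\delta A=-\frac12w(J+S)$. The linear variation
$(S-J)\cdot\delta A$ turns $-\frac12J\cdot wJ$ into
$-\frac12S\cdot wS$.

The other induced terms are
$-\frac12\delta A\cdot J[\delta A]-J\cdot wJ[\delta A]$. They are of order
$\beta^2$, so we may use $J=S$ and $\partial\cdot S=0$ in them. They sum
to $(-\frac92+9)\beta^2S\cdot(-\Box)S$. We arrive at
\begin{equation}
\begin{aligned}
\cL_{\rm red}\simeq{}&-\frac14F_{\mu\nu}F^{\mu\nu}
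+\sum_r\bar\chi_r\left(K-M_r+\frac{a_r}{2M_r}\Sigma
+\beta^2V_r\right)\chi_r-\frac{3\beta}{2}S_\mu S^\mu\\
&+\frac{\beta^2g^2}{2}(6-3\kappa-\xi)\,j_\mu(-\Box)j^\mu
+\cL_{4\gamma}+\cO(\beta^3),
\end{aligned}
\label{eq:QED}
\end{equation}
with $\cJ_\mu$ replaced by $g^2j_\mu$ in $V_r$. This is the reduced QED
Lagrangian through second order for an arbitrary ordering.

One dimension-eight relation is universal. Let
$C_T=\zeta g^2\beta^2$ be the coefficient of the Compton operator
$\frac12\bar\chi\gamma^\mu\{F_{\mu\rho}F_\nu{}^\rho,iD^\nu\}\chi$.
Let $C_P$ be the coefficient of $(F\widetilde F)^2$ in the basis
$(F^2)^2$, $(F\widetilde F)^2$, where
$\widetilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$.
Since
$\cN_{\mu\nu}\cN^{\mu\nu}
=g^4[\frac12(F^2)^2+\frac14(F\widetilde F)^2]$,
we find
\begin{equation}
C_T+4C_P=3g^2\beta^2
\label{eq:sumrule}
\end{equation}
for every ordering and every $\kappa$.

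\subsection{Inequivalent orderings}
\label{sec:count}

Fix $f$ and the masses, and consider QED or a vectorlike $SU(N)$ theory
with at least two massive fundamental flavors. Two orderings in normal
form have the same action through order $\beta$. At order $\beta^2$,
their tree amplitudes therefore differ by one insertion of the difference
of the actions, which is linear in $\delta c_i$ and $\delta b$.

Suppose that all these amplitude differences vanish. On shell, $\cL_b$
contains at least two fermions and two gluons, or four fermions and one
gluon. It does not enter the first two processes below.

\emph{Scattering of two different flavors.}
This involves only the quadratic gauge action and the one-boson vertex,
so the Abelian calculation applies up to a color factor. By
Eqs.~\eqref{eq:V} and~\eqref{eq:QED}, the coefficient of
$\gamma^\mu\otimes\gamma_\mu$ changes by
\begin{equation}
g^2\beta^2\left[(\delta c_1+\delta c_2)(M_1^2+M_2^2)
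-\delta\xi\,q^2\right].
\end{equation}
The independent structure $\sigma^{\mu\nu}q_\nu\otimes\gamma_\mu$ changes
in proportion to $M_1\delta c_2$. Thus
$\delta c_1=\delta c_2=\delta c_3=0$.

\emph{Scattering of four gauge bosons of the same color $T$.}
Exchange graphs do not contribute to the difference, because the
Yang--Mills vertex with two equal colors vanishes. The contact term is
Eq.~\eqref{eq:L4} multiplied by $\Tr T^4>0$. Its two operators give
independent helicity amplitudes, so $\delta c_4=\delta\zeta=0$. Hence
also $\delta c_5=0$.

\emph{Annihilation into two gluons.}
Only $\delta b$ remains. For gluons of equal helicity and momenta
$k_1,k_2$, the first term of $\cL_b$ gives an amplitude proportional to
\begin{equation}
\delta b\,f^{ABC}\,\bar vT^A(\slashed k_1-\slashed k_2)u\;
F^{(1)}_{\mu\nu}F^{(2)\mu\nu}.
\end{equation}
The kinematic factor is generically nonzero, so $\delta b=0$ for $SU(N)$.
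In QED, $\cL_b$ is absent.

Conversely, equal parameters give equivalent actions by
Sec.~\ref{sec:orderings}. This establishes our second main result.
Two orderings have the same tree amplitudes through order $\beta^2$ if
and only if they share $(c_1,\dots,c_5)$ in QED, or
$(b,c_1,\dots,c_5)$ in $SU(N)$. In particular, by
Eq.~\eqref{eq:truncated}, no two members of the truncated family are
equivalent at second order.

\section{Phenomenological constraints}
\label{sec:pheno}

\subsection{Drell--Yan production}

CMS~\cite{CMSll} defines the oblique parameters through the contact
interactions
\begin{equation}
-\frac{g^2\mathsf W}{m_W^2}
(\bar q\gamma_\mu T^Iq)(\bar\ell\gamma^\mu T^I\ell)
-\frac{g'^2\mathsf Y}{m_W^2}\,
j^{Y}_{{\rm quark},\mu}\,j^{Y\mu}_{\rm lepton},
\end{equation}
where $j^Y$ is the hypercharge current. Comparison with
Eq.~\eqref{eq:4f} gives
\begin{equation}
\mathsf W=\mathsf Y=3\beta m_W^2,\qquad
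\Lambda_\beta=m_W\sqrt{3/\mathsf W}.
\label{eq:WY}
\end{equation}
The other operators in Eq.~\eqref{eq:SM} either carry light-fermion
Yukawa couplings or change the tree amplitude by a relative amount of
order $\beta m_Z^2$ that does not grow with energy.

With a flat prior on $\mathsf W,\mathsf Y\geq0$, the 95\% credible region
of Ref.~\cite{CMSll} lies within $\mathsf W<7.8\times10^{-5}$ for all
$\mathsf Y$. For $\beta>0$ and $m_W=80.4$ GeV, requiring the
prediction~\eqref{eq:WY} to lie in that region yields
\begin{equation}
\Lambda_\beta\gtrsim15.8\ {\rm TeV}.
\label{eq:bound}
\end{equation}

The charged-current channel depends on $\mathsf W$ alone. It gives
$\mathsf W=(-1.2^{+0.5}_{-0.6})\times10^{-4}$~\cite{CMSlnu}. A Gaussian
likelihood with the larger error and a flat prior on $\beta\geq0$ implies
$\mathsf W<6.3\times10^{-5}$ at 95\%, or
$\Lambda_\beta\gtrsim17.5$ TeV. The negative central value strengthens
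this limit. Centering the same Gaussian at zero would give $12.8$ TeV.

Reference~\cite{CMSll} makes use of the charged-current measurement, so
we do not treat the two limits as independent. We quote the weaker one
as our result. Table~\ref{tab:bounds} compares them with the earlier
bounds.

The fits retain the square of the dimension-six amplitude but no
dimension-eight amplitude. Section~\ref{sec:second} determines the
omitted term. For massless fermions, the on-shell one-boson vertex in
the normal form is undeformed. Each gauge factor has the kinetic function
in Eq.~\eqref{eq:Pi}. At $\hat s\gg m_Z^2$, every SM helicity amplitude
is therefore multiplied by
\begin{equation}
\frac1{\Pi(\hat s)}=1-3\beta\hat s
+(6-3\kappa-\xi)\beta^2\hat s^2+\cO(\beta^3).
\label{eq:R}
\end{equation}

Present Drell--Yan sensitivity is dominated by masses between $1.5$ and
$4$ TeV~\cite{Marzocca}. At $\Lambda_\beta=15.8$ TeV and $\kappa=\xi=0$,
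the third term in Eq.~\eqref{eq:R} is $2\%$ to $13\%$ of the second in
this range. The estimated effect on $\Lambda_\beta$ is half as large.
To this accuracy, Eq.~\eqref{eq:bound} applies to the full correlated
theory when $\kappa$, $\xi$, and the higher coefficients are of order
one. We have not repeated the experimental fits.

\begin{table}[t]
\caption{Lower bounds on $\Lambda_\beta$ for $\beta>0$, from tree-level
matching. The statistical conventions differ between rows.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{llll}
Observable & Bound [TeV] & 95\% convention & Matching\\
\hline
LEP contact interactions & $3.0$ & Published limit & Ref.~\cite{GIV}\\
Muon $g-2$ & $5.1$ & Central Gaussian interval & Ref.~\cite{GIV}\\
CMS $(\mathsf W,\mathsf Y)$ fit~\cite{CMSll} & $15.8$ &
CMS credible region & Eq.~\eqref{eq:WY}\\
CMS $\ell\nu$~\cite{CMSlnu} & $17.5$ &
Gaussian, flat prior on $\beta\geq0$ & Eq.~\eqref{eq:WY}\\
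\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Forward Compton scattering}

Suppose that Eq.~\eqref{eq:QED} is the tree-level limit of a weakly
coupled unitary theory whose forward amplitudes are analytic, crossing
symmetric, and grow more slowly than $s^2$. The $s^2$ coefficient of each
pole-subtracted elastic forward amplitude is then
nonnegative~\cite{Adams}. Bounds of this type for operators with two
fermions and two gauge bosons were given in Ref.~\cite{BR}.

In forward Compton scattering, the operators $\cN$ and $\Sigma^2$ have
vanishing matrix elements. The pole graphs contain at most two dipole
vertices and grow at most like $s$. Only $\mathcal T$ contributes at
order $s^2$. Using $\bar u\gamma^\mu u=2p^\mu$ and
$\langle F_{\mu\rho}F_\nu{}^\rho\rangle=-2k_\mu k_\nu$, we find
\begin{equation}
\mathcal A(s,0)\supset-\zeta g^2\beta^2(s-M^2)^2 .
\end{equation}
Positivity and the sum rule~\eqref{eq:sumrule} then require
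\begin{equation}
\zeta\leq0,\qquad C_P\geq\tfrac34g^2\beta^2 .
\label{eq:positivity}
\end{equation}

Three natural choices have $\zeta=1/2$ and violate this condition for
either sign of $\beta$. They are the truncated family for every $b$, by
Eq.~\eqref{eq:truncated}; the ordering $\frac12\{f(P^2),P_\mu\}$, by
Eq.~\eqref{eq:hPh}; and the fully symmetrized Weyl ordering, by
Eq.~\eqref{eq:symbol}. The ordering $hP_\mu h$ saturates the bound.
None of this affects the first-order results of Ref.~\cite{GIV}, where
the second-order terms were left unspecified.

\section{Discussion and conclusions}
\label{sec:conclusions}

We have matched the GUP-deformed SM onto dimension-six operators. The
result depends on $\beta$ alone, for all real Hermitian orderings and all
scale-free transporters. Its electroweak contact interactions give
$\Lambda_\beta\gtrsim15.8$ TeV, which lowers the upper limit on $\beta$
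by almost an order of magnitude.

We have also determined how ordering independence fails. Of the nine
ordering parameters present through second order, five are physical in
QED and six in vectorlike $SU(N)$ theories with at least two massive
flavors. The sum rule~\eqref{eq:sumrule} and the all-order magnetic
moment~\eqref{eq:a} are independent of all of them. The existence of a
conventional ultraviolet completion would restrict the ordering through
Eq.~\eqref{eq:positivity}, although a minimal-length theory need not have
such a completion.

We have not treated complex orderings or loop corrections. In the
non-Abelian theory, we have classified the second-order orderings without
writing the full dimension-eight Lagrangian, which a consistent dijet fit
would need. Equation~\eqref{eq:4f} and Table~\ref{tab:warsaw} supply the
boundary conditions for a renormalization-group analysis of electroweak
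and flavor observables.

\appendix

\section{Reduction to the Warsaw basis}
\label{app:warsaw}

For the Higgs doublet,
$G_{\mu\nu}=\frac12(gW^I_{\mu\nu}\tau^I+g'B_{\mu\nu})$. Squaring this
matrix gives $C_{HW}$, $C_{HB}$, and $C_{HWB}$.

Define
\begin{equation}
I_\mu=iH^\dagger D_\mu H+\hc,\qquad
I^I_\mu=iH^\dagger\tau^ID_\mu H+\hc,\qquad
Q_Y=H^\dagger H\,(H^\dagger\Upsilon+\hc).
\end{equation}
The hypercharge and weak Higgs currents are $I_\mu/2$ and $I^I_\mu/2$.
Completeness of the Pauli matrices and Eq.~\eqref{eq:eom} give the
standard relations~\cite{Warsaw,WZ}
\begin{equation}
\begin{gathered}
I_\mu I^\mu\doteq Q_{H\Box}+4Q_{HD},\qquad
I^I_\mu I^{I\mu}\doteq Q_{H\Box}+4H^\dagger H|DH|^2,\\
H^\dagger H|DH|^2\simeq\tfrac12Q_{H\Box}+2\lambda Q_H+\tfrac12Q_Y
-\mu^2(H^\dagger H)^2 .
\end{gathered}
\end{equation}
Here $Q_H=(H^\dagger H)^3$, $Q_{H\Box}=H^\dagger H\,\Box(H^\dagger H)$,
and $Q_{HD}=|H^\dagger D_\mu H|^2$. Omitting terms with $\mu^2$, we find
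\begin{align}
-2\sum_ag_a^2j_{Ha}^2&\simeq
-\frac{g^2}{2}(3Q_{H\Box}+8\lambda Q_H+2Q_Y)
-\frac{g'^2}{2}(Q_{H\Box}+4Q_{HD}),\\
2|D^2H|^2&\simeq8\lambda^2Q_H+4\lambda Q_Y+2\Upsilon^\dagger\Upsilon .
\end{align}
The mixed term $-\frac72g_a^2j_{\psi a}\cdot j_{Ha}$ gives the
gauge-coupling entries in the right half of Table~\ref{tab:warsaw}.

The fermion sources are
\begin{equation}
\begin{gathered}
\omega_\ell=Y_eeH,\qquad \omega_e=Y_e^\dagger H^\dagger\ell,\qquad
\omega_q=Y_ddH+Y_uu\tilde H,\\
\omega_d=Y_d^\dagger H^\dagger q,\qquad
\omega_u=Y_u^\dagger\tilde H^\dagger q .
\end{gathered}
\end{equation}
In $\bar\omega K\omega$, the derivative acts either on the Higgs field or
on the fermion. In the first case we use
$H_i H'^{\dagger}_j=\frac12(\delta_{ij}H'^\dagger H
+\tau^I_{ij}H'^\dagger\tau^IH)$, valid for any doublets $H,H'$. In the
second we use Eq.~\eqref{eq:eom}. For the leptons,
\begin{align}
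\tfrac12(\bar\omega_\ell K\omega_\ell+\hc)&\simeq
\tfrac12I_\mu\,\bar eY_e^\dagger Y_e\gamma^\mu e+\tfrac12E,\\
\tfrac12(\bar\omega_eK\omega_e+\hc)&\simeq
-\tfrac14\bar\ell\,Y_eY_e^\dagger\gamma^\mu
(I_\mu+\tau^II^I_\mu)\ell+\tfrac12E,
\end{align}
where $E=H^\dagger H(\bar\ell Y_eY_e^\dagger Y_eeH+\hc)$.

The down-quark terms have the same form. For up quarks,
$H\to\tilde H$ sends $I_\mu\to-I_\mu$ and leaves $I^I_\mu$ unchanged.
Since $\tilde H^\dagger H=0$, the cross term from $\omega_q$ is
$i(\tilde H^\dagger D_\mu H)\bar uY_u^\dagger Y_d\gamma^\mu d+\hc$

Finally, the terms containing $\Sigma$ give
$-\frac12\bar\ell Y_e(\Sigma_\ell H+H\Sigma_e)e+\hc$ and its two quark
analogues, with each $\Sigma$ in the indicated representation. Expanding
in the three gauge fields gives the dipole entries.

\section{Change of transporter}
\label{app:transporter}

In terms of the shifted connection, and with tildes suppressed, the
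first-order curvature is
\begin{equation}
\cG^{(1)}_{\mu\nu}=\{P^2,G_{\mu\nu}\}
+\tfrac12\{\{G_{\mu\rho},P^\rho\},P_\nu\}
-\tfrac12\{\{G_{\nu\rho},P^\rho\},P_\mu\}
=P_\rho U^{\rho\sigma}_{\mu\nu}P_\sigma+\cdots,
\end{equation}
where
\begin{equation}
U^{\rho\sigma}_{\mu\nu}=2\eta^{\rho\sigma}G_{\mu\nu}
+\left(\delta^\rho_\mu G^\sigma{}_\nu+\delta^\sigma_\mu G^\rho{}_\nu
+\delta^\rho_\nu G_\mu{}^\sigma+\delta^\sigma_\nu G_\mu{}^\rho\right).
\label{eq:U}
\end{equation}
The dots denote multiplication operators, whose evaluation does not
depend on the transporter. It follows that
\begin{equation}
\{G^{\mu\nu},\cG^{(1)}_{\mu\nu}\}
=P_\rho C^{\rho\sigma}P_\sigma
+i[U^{\rho\sigma}_{\mu\nu},\nabla_\rho G^{\mu\nu}]P_\sigma+\cdots,
\qquad
C^{\rho\sigma}=\{G^{\mu\nu},U^{\rho\sigma}_{\mu\nu}\}.
\label{eq:GG1}
\end{equation}

Let $\Delta_\mu=-\beta b\cJ_\mu/2$. On the transporter of the old
connection, the shifted operators satisfy
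$\cE[P_\sigma]=\Delta_\sigma$ and
$\cE[P_{(\rho}P_{\sigma)}]=i\nabla_{(\rho}\Delta_{\sigma)}+\cO(\beta^2)$.
The first term of Eq.~\eqref{eq:GG1} then changes by
$i\nabla_\rho(C^{\rho\sigma}\Delta_\sigma)$, whose trace is a total
derivative. For the second term, the Bianchi identity gives
\begin{equation}
[U^{\rho\sigma}_{\mu\nu},\nabla_\rho G^{\mu\nu}]
=3[G_{\mu\nu},\nabla^\sigma G^{\mu\nu}]-2[G^{\sigma\nu},\cJ_\nu].
\end{equation}
We multiply by $-i\beta\Delta_\sigma/4g^2$ and take the trace, using
$i\Tr(T^A[T^B,T^C])=-f^{ABC}$. The result is Eq.~\eqref{eq:Lb}.

\section{Quartic photon terms}
\label{app:quartic}

For a constant Abelian field, represent symmetrized products of $P$'s by
polynomials in a commuting vector $p$. Operator multiplication becomes
the magnetic Moyal product~\cite{MP},
\begin{equation}
\varphi\star\varphi'=\varphi\,\exp\!\left(\tfrac i2
\overleftarrow{\partial}{}^\rho G_{\rho\sigma}
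\overrightarrow{\partial}{}^\sigma\right)\varphi',\qquad
\partial^\rho=\frac{\partial}{\partial p_\rho}.
\end{equation}
By Eq.~\eqref{eq:E}, $\cE$ is evaluation at $p=0$. The shifts of
Sec.~\ref{sec:orderings} vanish for such fields, as do $X^1$ and $X^2$.
The symbols of $P^4$ and $X^3_\mu$ are $p^4-\cN/2$ and
$4\cN_{\mu\nu}p^\nu$. Equations~\eqref{eq:normal} and~\eqref{eq:hPh} then
give
\begin{equation}
P'_\mu\longleftrightarrow p_\mu f(p^2)+\beta^2L_{\mu\nu}p^\nu,\qquad
L_{\mu\nu}=\left(c_4-\frac\kappa2\right)\cN\eta_{\mu\nu}
+\left(\zeta-\frac12\right)\cN_{\mu\nu}.
\label{eq:symbol}
\end{equation}
Weyl ordering has $L_{\mu\nu}=0$, and hence $\zeta=1/2$.

There are three contributions to $\cE[\cG_{\mu\nu}\cG^{\mu\nu}]$ at order
$\beta^2$. The term containing $L$ gives
\begin{equation}
4\cN^{\mu\nu}L_{\mu\nu}
=(4c_4-2\kappa)\cN^2+(4\zeta-2)\cN_{\mu\nu}\cN^{\mu\nu}.
\end{equation}

Next, the cubic term of the star commutator gives
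\begin{equation}
-i[p^2p_\mu,p^2p_\nu]_\star\big|_{p=0}
=-\tfrac1{24}G^{\rho\rho'}G^{\sigma\sigma'}G^{\tau\tau'}
t_{\mu\rho\sigma\tau}t_{\nu\rho'\sigma'\tau'}
=-\tfrac12\cN G_{\mu\nu}-\cN_\mu{}^\rho G_{\rho\nu},
\end{equation}
where
$t_{\mu\rho\sigma\tau}=2(\eta_{\mu\rho}\eta_{\sigma\tau}
+\eta_{\mu\sigma}\eta_{\rho\tau}+\eta_{\mu\tau}\eta_{\rho\sigma})$.
Contraction with $2G^{\mu\nu}$ yields
$-\cN^2-2\cN_{\mu\nu}\cN^{\mu\nu}$.

Last, $\cG^{(1)}_{\mu\nu}$ has the symbol
$U^{\rho\sigma}_{\mu\nu}p_\rho p_\sigma$. Its square at $p=0$ is
\begin{equation}
-\tfrac12G_{\rho\rho'}G_{\sigma\sigma'}
U^{\rho\sigma}_{\mu\nu}U^{\rho'\sigma'\,\mu\nu}
=-\tfrac12\left(4\cN^2+16\cN_{\mu\nu}\cN^{\mu\nu}+4\cN^2\right).
\end{equation}
The three terms come from the square of the first term in
Eq.~\eqref{eq:U}, the cross term, and the square of the parenthesis.

Adding the three contributions gives
\begin{equation}
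\cE[\cG_{\mu\nu}\cG^{\mu\nu}]=\cN+\beta^2\left[(4c_4-2\kappa-5)\cN^2
+(4\zeta-12)\cN_{\mu\nu}\cN^{\mu\nu}\right]+\cO(\beta^3),
\label{eq:Equartic}
\end{equation}
which establishes Eq.~\eqref{eq:L4}.

\section{Cross-checks}
\label{app:checks}

We check both sectors directly for the Abelian truncated family.

In the original variables, the vertex between massless spinors is
$(1-\beta bq^2/2)\gamma^\mu$. The photon kinetic function is $f^2v^2$,
with $f=1+\beta q^2$ and $v=1+\beta(1-b)q^2/2$. One-photon exchange is
therefore multiplied by
\begin{equation}
\frac{(1-\beta bq^2/2)^2}{f^2v^2}
=1-3\beta q^2+\left(\frac{23}{4}-\frac b2\right)\beta^2q^4+\cdots .
\end{equation}
This agrees with Eq.~\eqref{eq:R} for $\kappa=0$ and $\xi=1/4+b/2$, the
values given by Eq.~\eqref{eq:truncated}.

For the quartic terms, take a magnetic field $G_{12}=B$. The operators
$P_0$ and $P_3$ commute with all $P_\mu$ and can be set to zero. The
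operator $x=(P_1^2+P_2^2)/B$ has eigenvalues $2n+1$. The only nonzero
matrix elements of $P'_1+iP'_2$ are
\begin{equation}
\langle n-1|P'_1+iP'_2|n\rangle=\sqrt{2Bn}\,(1-2\beta Bn).
\end{equation}
They give $\cG_{12}=B[1-4\beta Bx+\beta^2B^2(3x^2+1)]$. Since
$\cE[x]=0$ and $\cE[x^2]=-1$, we obtain
$\cE[\cG_{\mu\nu}\cG^{\mu\nu}]=2B^2-40\beta^2B^4+\cdots$. This agrees
with Eq.~\eqref{eq:Equartic} for $c_4=\kappa=0$ and $\zeta=1/2$, where
$\cN=2B^2$ and $\cN_{\mu\nu}\cN^{\mu\nu}=2B^4$.

\end{document}
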